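\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\del}{\backslash}
\newcommand{\sn}[1]{\langle #1\rangle}
\DeclareMathOperator{\bw}{bw}

\begin{document}
\sloppy
\title[Rota's Conjecture and relaxations]{Rota's Conjecture and relaxations of circuit-hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{Rota's Conjecture, circuit-hyperplane relaxation, inequivalent representations}

\begin{abstract}
Let $\bF$ be a finite field. It is conjectured that $\bF$-representable matroids with an $\bF$-representable circuit-hyperplane relaxation have bounded branch-width. We prove that this single statement implies Rota's Conjecture for $\bF$. The reduction holds for every finite field, prime or not, and does not use the reported structure theorem or the reported well-quasi-ordering theorem for matroid minors.
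\end{abstract}
\maketitle

\section{Introduction}

This paper reduces Rota's Conjecture, over every finite field, to a statement about two matroids that differ in a single basis.

An {\em excluded minor} for a field $\bF$ is a matroid that is not $\bF$-representable, although its proper minors are. We write $\bw(M)$ for the branch-width of $M$. Our main result is as follows.

\begin{theorem}\label{main}
Let $\bF$ be a finite field with infinitely many non-isomorphic excluded minors. Then, for each integer $w$, there are $\bF$-representable matroids $M_1$ and $M_2$ such that $M_2$ is a circuit-hyperplane relaxation of $M_1$ and $\bw(M_1)>w$.
\end{theorem}

The theorem connects two conjectures about a finite field $\bF$.

\begin{conjecture}[Rota]\label{rota}
Up to isomorphism, $\bF$ has finitely many excluded minors.
\end{conjecture}

\begin{conjecture}\label{relax}
The $\bF$-representable matroids that have an $\bF$-representable circuit-hyperplane relaxation have bounded branch-width.
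\end{conjecture}

Thus Conjecture~\ref{relax} for a field implies Conjecture~\ref{rota} for the same field. We do not prove Conjecture~\ref{relax}, so our proof of Rota's Conjecture is conditional upon it.

Geelen, Gerards, and Whittle have reported proofs of both conjectures~\cite{ggw14,gh}, but those proofs have not been published. Both are known for fields of order at most four; see~\cite{ggk,covz}. Geelen and Hoersch~\cite{gh} showed that Conjecture~\ref{relax}, taken over all finite fields, bounds the branch-width of fragile matroids. Mayhew, Whittle, and van Zwam~\cite{mwvz} showed that such a bound implies Rota's Conjecture for $\mathrm{GF}(5)$.

Over larger fields a $3$-connected matroid can have arbitrarily many inequivalent representations~\cite{ovw}. Geelen and Whittle~\cite{gw13} overcame this for $4$-connected matroids over prime fields, but their bound fails over non-prime fields~\cite{ggw10}. Our proof passes through two unconditional results on representations, which we now state.

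The {\em order} of a set $P\subseteq E=E(M)$ is $\lambda(P)=r(P)+r(E-P)-r(M)$. In a representation, $\sn{X}$ is the span of $X$, and the {\em guts} of $P$ is $\Gamma(P)=\sn P\cap\sn{E-P}$. Representations are {\em equivalent} if they differ by a linear isomorphism and by scaling vectors. They {\em agree on $P$} if their restrictions to $P$ are equivalent by an isomorphism that carries guts to guts, and they {\em agree outside $P$} if they agree on $E-P$.

Given a tangle, we call its members {\em small}. A small set is {\em closed} if each small set properly containing it has larger order. A {\em flag of length $t$} is a chain $P_1\supseteq\cdots\supseteq P_{t+1}$ of closed sets such that, for each $i\le t$,
\begin{itemize}
\item some two representations agree outside $P_i$ but not outside $P_{i+1}$, and
\item each subset of $P_i-P_{i+1}$ of size at least two has order at least two.
\end{itemize}

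The first result limits the number of places at which representations can vary.

\begin{theorem}\label{flags}
For each finite field $\bF$ there is an integer $c$ such that, for each $r$, a tangle of sufficiently large order in an $\bF$-representable matroid has no flag of length $c$ whose sets have order at most $r$.
\end{theorem}

The second shows that many representations force some small set to carry many representations.

\begin{theorem}\label{count}
For each finite field $\bF$ and each function $f:\mathbb N\to\mathbb N$ there are integers $\theta$ and $n$ with the following property. Let $M$ be a $3$-connected matroid with a tangle of order at least $\theta$, and let $\cC$ be a set of pairwise inequivalent $\bF$-representations of $M$. If, for each small set $P$, the members of $\cC$ form at most $f(\lambda(P))$ classes under agreement on $P$, then $|\cC|\le n$.
\end{theorem}

We also need a theorem of Geelen and Whittle~\cite{gw02}.

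\begin{theorem}\label{bw}
A finite field has only finitely many excluded minors of any given branch-width.
\end{theorem}

Theorem~\ref{main} is derived from Theorems~\ref{flags}, \ref{count}, and~\ref{bw} in Section~6, which is the only place where relaxations occur.

Several ideas come from earlier work. Gluing representations of minors into a matroid that nearly equals an excluded minor is the plan of~\cite{ggk} and of the outline~\cite{ggw14}. That outline also reports a bound on the number of representations of highly connected matroids, and Theorem~\ref{count} is a bound of this kind. Lemma~\ref{paste} uses the method of~\cite{gw02,bdg}, and Lemma~\ref{pump} that of Huynh and van Zwam~\cite{hvz}. Lemma~\ref{root} is a matroid analogue of the rooted grid theorem of~\cite{msw}, and Lemma~\ref{split} is a blocking-sequence argument in the manner of~\cite{ggk}.

Undefined terminology follows Oxley~\cite{oxley}; for tangles see~\cite{ggw09}.

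\section{Separations}

Throughout, $\bF$ is a finite field of order $q$, representations are over $\bF$, and constants may depend on $q$. Tangles always have order much larger than that of the small sets under discussion, so that unions of these sets are small. Each small set lies in a closed set of no larger order. We write $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$, and $\kappa(X,Y)$ for the least order of a set that contains $X$ and avoids $Y$.

An {\em operation} on a set contracts some of its elements and deletes the others. It is {\em displayed} by a basis if it contracts exactly those that lie in the basis. An operation outside $P$ is {\em faithful} to $P$ if it preserves the order of $P$. In that case it maps $\sn P$ injectively, carries guts onto guts, and preserves the order of each subset of $P$.

We use Tutte's Linking Theorem in the following form~\cite{ggw07}: for disjoint sets $X$ and $Y$ there is a displayed operation on $E-X-Y$ after which $X$ has order $\kappa(X,Y)$, and whose contracted set is skew to $X$ and to $Y$.

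Fix a basis $B_0$. Let $M[S]$ be the minor on $S$ that it displays, and let $\rho(X,Y)$ be the order of $X$ in $M[X\cup Y]$. In a standard matrix, $\rho(X,Y)$ is the sum of the ranks of the two blocks between $X$ and $Y$. For any matroid we have
\[\rho(X,Y)=r_{M/(B_0-Y)}(X-B_0)+r_{M/(B_0-X)}(Y-B_0),\]
so submodularity gives the following fact, for fixed $R\subseteq X$.
\begin{equation}\label{sub}
\rho(X,Y)-\rho(X-R,Y)\text{ is non-increasing in $X$ and non-decreasing in $Y$.}
\end{equation}
Elements $x$ and $y$ are {\em adjacent} if $\rho(x,y)=1$; this defines the fundamental graph.

In a connected matroid, the maximal small subsets of order one in a given set are disjoint. We call them {\em blocks}. To {\em reduce} a block, keep one of its elements that has a neighbour outside it, and remove the others as displayed. This is faithful to the complement of the block.

In the cycle matroid of a grid, vertex-disjoint faces are skew, so a set of order $j$ splits at most $4j$ square faces. If the grid is large, it follows that the set or its complement has at most $g(j)=64j^2$ edges. A large grid minor therefore induces a tangle of large order, whose small sets are those containing few edges of the grid. Conversely, by~\cite{ggw09}, each tangle of sufficiently large order in an $\bF$-representable matroid coincides, on sets of bounded order, with the tangle induced by a grid minor of any prescribed large size.

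\begin{lemma}\label{glue}
Let $\lambda(P)\le j$ and consider representations that agree on $P$. In a minor $N$ obtained by a fixed operation, they form at most $q^{2j^2}$ classes under agreement on $E(N)\cap P$. If they also agree outside $P$, then they form at most $q^{j^2}$ equivalence classes.
\end{lemma}

\begin{proof}
Agreement on $P$ means that, after scaling, the representations have the same pair of row spaces for $M/(E-P)$ and $M|P$. The first space has codimension $\lambda(P)$ in the second. The corresponding pair for $E(N)\cap P$ in $N$ lies between their images. For the second assertion, it remains only to choose an isomorphism between the two guts.
\end{proof}

Call subsets $X$ and $X'$ of $P$ {\em similar} if $\sqcap(X,Y)=\sqcap(X',Y)$ for all $Y\subseteq E-P$. An {\em inside} for $P$ is a representation of $M|P$ together with a subspace of its span that is identified with $\bF^{\lambda(P)}$. Its {\em type} records, for each similarity class, the set of subspaces $\sn X\cap\bF^{\lambda(P)}$ with $X$ in that class. A representation of $M$ has an inside given by a basis of the guts.

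\begin{lemma}\label{paste}
Replacing the inside of a representation by another of the same type gives a representation of the same matroid. This remains true, with the same types, in minors obtained by operations faithful to $P$. If $M\del e$ and $M/e$ are representable for some $e\notin P$, then the number of types is bounded in terms of $\lambda(P)$.
\end{lemma}

\begin{proof}
The new inside meets the guts in $\sn X$ exactly as the old one does in $\sn{X'}$, for some $X'$ similar to $X$. So $\sqcap(X,Y)$ is unchanged for every $Y$. Similar sets remain similar under operations outside $P$. Finally, the similarity class of $X$ is determined by $\sqcap(X,e)$ and by the intersections of $\sn X$ with the guts in fixed representations of $M\del e$ and $M/e$.
\end{proof}

\begin{lemma}\label{pump}
Let $V_1,\dots,V_m$ be represented matroids on a common ground set, let $Z_1\subsetneq\cdots\subsetneq Z_L$, and let $\omega$ be an operation on $Z_L-Z_1$. Suppose that, in each $V_i$, the sets $Z_s$ have a common order at most $a$ and $\omega$ is faithful to $Z_1$. For each $i$ let $X_i$ be a set of at most $n$ elements outside $Z_L-Z_1$, and let $\omega_i$ be an operation on its complement.

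If $L$ is large in terms of $m$, $a$, and $n$, then there exist $s<s'$ such that, for every $i$, replacing $\omega_i$ by $\omega$ on $Z_{s'}-Z_s$ does not change the resulting represented matroid on $X_i$. If $\omega$ and $\omega_i$ are each displayed in $V_i$, then so is the new operation.
\end{lemma}

\begin{proof}
For each $s$ and $i$, apply $\omega_i$ to $Z_s-X_i$ and $\omega$ to $Z_L-Z_s$, and record the space of linear relations between $X_i\cap Z_1$ and $\Gamma(Z_L)$. Some $s<s'$ have the same records for all $i$. The operation $\omega$ on $Z_L-Z_{s'}$ identifies $\Gamma(Z_{s'})$ with $\Gamma(Z_L)$. So the old and new operations on $Z_{s'}-X_i$ give the same relations between $X_i\cap Z_1$ and $\Gamma(Z_{s'})$, which proves the first assertion.

In the displayed case, the new contracted subset of $Z_{s'}$ is independent, and its span meets $\Gamma(Z_{s'})$ in the same subspace as before. So the whole contracted set is independent. Dually, the deleted set is coindependent.
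\end{proof}

\section{Grids}

In this section we attach small sets to a grid, and show that the grid leaves little freedom in representing them. A {\em strip} is the cycle matroid of a grid with three rows. We denote the edge set of its top row by $B$.

\begin{lemma}\label{strip}
There is a constant $c$ such that, if $M$ has a strip $H$ as a restriction and $B$ spans $E(M)-E(H)$, then $M$ has at most $c$ inequivalent representations.
\end{lemma}

\begin{proof}
Scale each representation so that $H$ is given by signed incidence vectors, with $B$ oriented from left to right. Every other element then has a vector in $\bF^B$.

For $J\subseteq B$, an {\em interval} is a set of consecutive members of $J$. Choose some disjoint intervals, and possibly one further interval that extends beyond all of them at both ends. Let $\Lambda$ be spanned by $B-J$ and the sums of the chosen intervals. Join the ends of the disjoint intervals through the second row, and the ends of the further interval through the third. This gives a flat of $H$ whose span meets $\sn B$ in $\Lambda$. Hence ranks modulo $\Lambda$ are determined by $M$. In particular, $M$ determines which coordinates of an element are zero and which are equal, so each element has at most $q!$ possible vectors.

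Suppose that there are very many representations. Consider the elements in turn, and whenever the surviving representations differ on the line spanned by an element, retain those that give the most popular line. We obtain a long sequence of elements with vectors $v_i$ in one representation, and vectors $v_i'$ not proportional to $v_i$, such that $v_1,\dots,v_{i-1},v_i'$ occur together in another. Thus:
\begin{itemize}
\item[$(*)$] modulo any $\Lambda$ as above, a set of earlier vectors spans $v_i$ if and only if it spans $v_i'$.
\end{itemize}
Choose edges $x_i$ and $y_i$, with $x_i$ to the left, at which the ratios of $v_i'$ to $v_i$ are defined and different. By Ramsey's Theorem we may assume that $v_i(x_j)$, $v_i(y_j)$, and the relative positions of $x_i,y_i,x_j,y_j$ depend only on whether $i<j$, $i=j$, or $i>j$. Put $\alpha=v_i(x_i)$ and $\beta=v_i(y_i)$.

First suppose that $v_i(x_j)=v_i(y_j)=0$ whenever $i\ne j$. If $x_1$ and $x_2$ both precede $y_1$ and $y_2$, let $J$ consist of these four edges and use the intervals $\{x_1,x_2\}$ and $\{y_1,y_2\}$. Then $v_2\equiv-v_1$, contrary to $(*)$.

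Otherwise the pairs $\{x_i,y_i\}$ occupy disjoint ranges. List the first $r=q-1$ of them from left to right as $\xi_1,\eta_1,\dots,\xi_r,\eta_r$, and let $J$ be the set of these edges. Use the intervals $\{\eta_k,\xi_{k+1}\}$ and $J$. The vectors become $\alpha\xi_k-\beta\xi_{k+1}$, with indices modulo $r$. They form a circuit, as $\alpha^r=\beta^r$. Replacing $v_r$ by $v_r'$ makes them independent, again contrary to $(*)$.

In the remaining case, after discarding the first or last index, there is an edge $z$ with $v_i(z)=\tau\ne0$ for all $i$. Scale so that $v_i'(z)=\tau$, and pass to a subsequence on which $v_i'(x_i)$ and $v_i'(y_i)$ are constant. We show that $v_i'(x_i)=\alpha$. The same argument gives $v_i'(y_i)=\beta$, which is a contradiction.

Taking $J=\{z,a\}$ in $(*)$ shows that $v_i'(a)=v_i(a)$ whenever $v_k(a)=v_i(a)$ for some $k<i$. Let $\mu$ and $\nu$ be the values of $v_i(x_j)$ for $j<i$ and $j>i$ respectively. If $\nu=\alpha$ we are done. For $i\ge3$ we have $v_i'(x_1)=\mu$, so $v_i'$ takes the value $\mu$ wherever $v_i$ does. We may therefore assume that $\alpha\notin\{\mu,\nu\}$, and then the $x_i$ are distinct and monotone.

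Choose $r=q(q-1)$ consecutive indices, beyond the first two, for which $z$ lies outside the range of the edges $x_i$, and rename them $1,\dots,r$. Use $J=\{z,x_1,\dots,x_r\}$ and the interval $J-z$. With $u_i=x_1+\cdots+x_i$, we have $u_0=u_r=0$ and
\[v_i\equiv\tau z+(\mu-\alpha)u_{i-1}+(\alpha-\nu)u_i .\]
For $\zeta=(\alpha-\nu)/(\alpha-\mu)$ we get $\sum_i\zeta^iv_i\equiv0$, so $v_1,\dots,v_{r-1}$ span $v_r$. By $(*)$ they also span $v_r'\equiv v_r-(v_r'(x_r)-\alpha)u_{r-1}$. If $v'_r(x_r)\ne\alpha$, then they span $u_{r-1}$, hence $z$, and hence every $u_i$. This is impossible, since $z,u_1,\dots,u_{r-1}$ are independent.
\end{proof}

From now on $c$ denotes the constant of Lemma~\ref{strip}.

\begin{lemma}\label{root}
Let $P$ be a closed set of order $r$ in a representable matroid, where the tangle has order sufficiently large in terms of $r$. There is an operation faithful to $P$ that leaves only $P$ and a restriction $H$ that is a strip, with $\Gamma(P)\subseteq\sn B$.
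\end{lemma}

\begin{proof}
Take a grid minor $G$ inducing the tangle, with $w$ columns and $h$ rows, where $w$ is large in terms of $r$ and $h$ is large in terms of $w$. Let $\bar P$ be the largest small superset of $P$ of order $r$. Removing an element outside $\bar P\cup E(G)$ creates no small superset of $P$ of smaller order. We remove such elements so as to keep $G$, updating $\bar P$ each time, until $Q=E-\bar P$ is contained in $E(G)$.

By Tutte's Linking Theorem, we may replace $\bar P$ by a basis $S$ of its guts. Then $\kappa(S,R)=r$ for each row $R\subseteq Q$. Moreover $G|Q$ arises from $M|Q$ by contracting a subspace of the guts. So we can embed $\sn Q$ in $\bF^{V(G)}\oplus\bF^r$ so that, after scaling, each edge $uv$ has the form $(u-v,\gamma_{uv})$. By changing coordinates, assume that $\gamma$ vanishes on vertical edges. The {\em charge} of a vertex is the list of coordinates of the vectors of $S$ at that vertex.

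Since $Q$ omits at most $g(r)$ edges, it contains a long run of rows together with the edges between them. Assign to each row of the run a signature with three parts:
\begin{itemize}
\item the values of $\gamma$ along the row;
\item for each column, the total charge from the top down to the row; and
\item the set of subspaces of $\bF^{w+2r}$ that arise as follows.
\end{itemize}
Choose a set of edges of $Q$ below the row, and take the linear functionals on $\bF^r$ and the vertices at or below the row that vanish on those edges. Record their values on the vertices of the row, on $\bF^r$, and on the parts of the vectors of $S$ strictly below the row.

Choose ten rows with the same signature. Between the first and the last, delete the horizontal edges of the other rows, and contract all vertical edges except those immediately below a chosen row. This produces a restriction $H'$ that is the cycle matroid of a $10\times w$ grid, because its rows carry the same values of $\gamma$. Its eight inner rows have no charge and meet no edges outside $H'$. So $\Gamma(E(H'))$ is spanned by differences of the $2w$ vertices in the two outer rows.

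Contracting the vertical edges of $H'$ joins the part of $G$ above the first chosen row to the part below the last. By the signatures, the value of $\kappa$ between $S$ and the resulting row equals its original value for the first chosen row. Hence $\kappa(S,E(H'))=r$. Apply Tutte's Linking Theorem to $S$ and $E(H')$.

Finally, $H'$ contains three nested U-shaped paths, the outermost passing through all $2w$ of these vertices, and $2w$ disjoint paths that start at these vertices and cross all three. They give a strip minor whose top row has these $2w$ vertices.
\end{proof}

\begin{lemma}\label{guts}
Let $P$ be a small set of order at most $r$, where the tangle has order sufficiently large in terms of $r$ and $m$. Among any $m$ representations with equivalent restrictions to $E-P$, at least $m/c$ agree outside a common small set of order at most $mr$.
\end{lemma}

\begin{proof}
Assume that the restrictions are equal. Add to one representation a basis $S$ for the sum of the $m$ guts of $P$, and take a closed set $P'\cup S\supseteq P\cup S$ of order at most $mr$. Its guts $\Gamma'$ contains the guts of $P'$ in each of the $m$ representations. Lemma~\ref{root} gives an operation on $E-P'$ that maps $\Gamma'$ injectively into the span of the top row of a strip $H$.

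Apply that operation to $M$, and then contract a maximal subset of $P'$ that is independent modulo $E(H)$. In each representation, what remains of $P'$ spans the image of its guts. By Lemma~\ref{strip} there are at most $c$ such images.
\end{proof}

\section{Flags}

This section proves Theorem~\ref{flags}. The first lemma concerns an arbitrary matroid with a fixed basis and a small set $I$. A set $S\supseteq I$ is {\em solid} if, in $M[S]$,
\begin{itemize}
\item $I$ is closed and has the same order as in $M$, and
\item each small subset of $S-I$ of size at least two has order at least two.
\end{itemize}
In Section~6, ``small'' will refer to a tangle inherited by $M[S]$. In Lemma~\ref{see} it will mean ``disjoint from $B$'', for a fixed set $B\subseteq S$. In both cases a set of low order is small exactly when its intersection with $S$ is small.

\begin{lemma}\label{split}
Suppose that $E$ and $S\subsetneq E$ are solid. Then there are a set $Y\subseteq E-S$, an element $e$, and a solid set $S'$ with $S\subsetneq S'\subseteq S\cup Y\cup\{e\}$, such that either $Y=\emptyset$ or $M[S\cup Y]$ is obtained from $M[S]$ by repeated series and parallel extension of one element outside $I$. In particular, $\rho(S'-S,S)\le2$.
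\end{lemma}

\begin{proof}
Since $I$ is closed in $M$, it follows from \eqref{sub} that some $y\notin S$ has $\rho(I+y,S-I)>\lambda(I)$. Call an element $x\notin S$ a {\em twin} of $s\in S-I$ if $\{s\}$ is small, $x$ has a neighbour in $S$, and $\rho(\{s,x\},S-s)=1$. If $y$ is not a twin, then $S+y$ is solid. So assume that some $s$ has a twin.

Let $U$ consist of $s$, its twins, and the elements with no neighbour in $S$ that can be reached from a twin of $s$ through such elements. We have $\rho(U,S-s)=1$ and $\lambda(U)\ge2$. By \eqref{sub}, there are $u\in U$ and $e\notin U\cup S$ with $\rho(\{s,u\},S-s+e)=2$. As $e\notin U$, it has a neighbour in $S$ and is not a twin of $s$.

Let $Y$ be a shortest path in $U-s$ from a twin of $s$ to $u$, and rename its first vertex $y$. Only $y$ has neighbours in $S$, so $M[S\cup Y]$ has the required form. Put $S^*=S\cup Y\cup\{e\}$.

We claim that $I$ is closed in $M[S^*]$. Suppose that $I\cup X$ is a small proper superset of order $\lambda(I)$. Then $X\cap S=\emptyset$. If $X$ meets $Y$, then submodularity with the order-one set $Y+s$ in $M[S\cup Y]$ shows that $I+s$ has order $\lambda(I)$ in $M[S]$, a contradiction. So $X=\{e\}$. By \eqref{sub}, adding $e$ to $S-s$ does not increase $\rho(S-s,Y+s)$, contrary to the choice of $e$.

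No block of $S^*-I$ in $M[S^*]$ contains two elements of $S$. Suppose that the block containing $y$ meets $S$. It must contain $s$, since $y$ cannot be a twin of two elements. It omits $e$, which is not a twin of $s$. It contains all of $Y$, since the first missing vertex would be adjacent to the block but not to $s$, raising its order to two. So it equals $Y+s$, which has order two. Thus some block avoids $S$, and we obtain $S'$ by reducing all blocks, keeping the elements of $S$.
\end{proof}

For the next lemma, let $(I,O,B)$ be a partition of $E(M)$ with $B$ independent, and suppose that $E$ is solid, with ``small'' meaning ``disjoint from $B$''. Call $C\subseteq O$ {\em good} if $B\cup C$ is a basis of $B\cup O$ and $C$ is skew to $I$. Good sets exist by Tutte's Linking Theorem. Let $\pi_C$ be the projection of $\sn{B\cup O}$ onto $\sn B$ along $\sn C$.

\begin{lemma}\label{see}
Consider two representations that are equal on $B$. Suppose that, for each good set $C$, they give the same subspace $\pi_C\Gamma(I)$ and the same subspaces $\pi_C\sn d$ for all $d\in O$. Then they agree outside $I$ by an isomorphism fixing $B$.
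\end{lemma}

\begin{proof}
In this proof, agreement is always outside $I$ and by an isomorphism fixing $B$. Fix a basis containing $B$ and a good set. Then $I\cup B$ is solid, and the representations agree in $M[I\cup B]$. Choose a maximal solid set $S$ for which they agree in $M[S]$, and suppose that $S\ne E$. Apply Lemma~\ref{split}. Series and parallel extensions preserve agreement, so they agree in $M[S'-e]$ but not in $M[S']$. The hypotheses pass to $M[S']$. We may therefore assume that they disagree in $M$, but agree in $M\del e$ or in $M/e$, where $e\in O$.

Put $\Gamma=\Gamma(I)$. Since $I$ is closed, $\kappa(I+e,B)=\lambda(I)+1$. So there is a good set $C$ for which $x=\pi_C(e)$ is not in $\pi_C\Gamma$. Let $\Phi=\sn{C+e}$ and $Y=O\cap\Phi$.

We can place the two representations in one space so that they coincide on $B$, $C$, $O-Y$, $\Gamma$, and $\Phi$. Indeed, if they agree in $M\del e$, then only $e$ differs, and its two projections are proportional. If they agree in $M/e$, identify the spaces using $B\cup C$. Then $e$ spans the same line in both, and corresponding vectors, including those of the guts, differ by multiples of $e$. The hypothesis forces these multiples to vanish on $O-Y$ and on $\Gamma$.

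For $d$ in $O-Y$ or in a fixed basis of $\Gamma$, let $\bar d=d-\pi_C(d)\in\sn C$, and let $D$ be the family of these vectors. Then $D+x$ spans the intersection of $\Phi$ with the span of $B\cup(O-Y)\cup\Gamma$. Let $V$ and $V'$ be the row spaces of the two configurations on $Y\cup D\cup\{x\}$. They are not related by scaling $e$, and one of the two operations on $e$ makes them equal. So the other operation gives distinct subspaces $W$ and $W'$, with $W\cap W'$ of codimension two in $W+W'$.

Let $N$ be a represented matroid with two new elements, forming a set $T$, such that $N\del T$ has row space $W+W'$ and $N/T$ has row space $W\cap W'$. For $Z\subseteq Y-e$ we have $\lambda_N(T\cup Z)\ge\lambda_M(Z+e)$. Since $E$ is solid and $\lambda_N(T)=2$, this gives $\kappa_N(T,D+x)=2$. Also $\kappa_{N\del D}(T,x)\ge1$, since $e$ and $x$ lie in a common circuit of $Y+x$.

We claim that, for some $\bar d\in D$, we have $\kappa(T,\{x,\bar d\})=2$ after deleting $D-\bar d$. Suppose not, and for each $\bar d$ take a separating set $T\cup Z_d$ of order one. It still has order one in $N\del D$. As $C$ spans $\bar d$ in $N$, the complement of $T\cup Z_d$ in $N\del D$ must span $\bar d$. The intersection of the sets $T\cup Z_d$ has order one in $N\del D$ by submodularity, and its complement spans $D$. So it has order one in $N$, a contradiction.

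By Tutte's Linking Theorem, some operation on $Y$ now turns $V$ and $V'$ into distinct one-dimensional subspaces of $\bF^{\{x,\bar d\}}$. Let $C'$ be its contracted set. We have $x\in\sn{C'}$ exactly when $C'$ is not skew to $B$. That condition is the same in both representations, and it would make the two subspaces equal. So $x\notin\sn{C'}$, and $\bar d$ is congruent modulo $\sn{C'}$ to different multiples of $x$ in the two representations.

Extend a basis of $C'$ to a set $C''\subseteq Y$ that is a basis of $\Phi$ modulo $x$. Then $\pi_{C''}$ equals $\pi_C$ modulo $x$, so $C''$ is good. The two values of $\pi_{C''}(d)$ differ by a nonzero multiple of $x$. If $d\in O-Y$, they are not proportional. If $d\in\Gamma$, the two images of $\Gamma$ differ, since $\pi_C$ is injective on $\Gamma$ modulo $x$. Both cases contradict the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flags}]
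Suppose that $P_1\supseteq\cdots\supseteq P_{c+1}$ is a flag. Apply Lemma~\ref{root} to $P_1$, giving a minor $M_0$ with a strip $H$. We construct minors $M_i=M_{i-1}/C_i$, where $C_i\subseteq P_i-P_{i+1}$ is skew to $P_{i+1}$, such that in $M_i$ the set $B$ spans both $\Gamma(P_{i+1})$ and every element outside $E(H)\cup P_{i+1}$.

Given $M_{i-1}$, take two representations of $M$ that are equal outside $P_i$, with the same guts, and that do not agree outside $P_{i+1}$. Consider $M_{i-1}|(B\cup P_i)$, with $I=P_{i+1}$. All operations so far have been faithful to $P_i$, so this matroid is solid. The conclusion of Lemma~\ref{see} fails. Indeed, an isomorphism fixing $B$ would fix $\Gamma(P_i)$, and could be combined with the identity outside $P_i$ to give agreement outside $P_{i+1}$ in $M$. Let $C_i$ be a good set for which the hypothesis of that lemma fails.

Let $n_i$ be the number of classes of representations of $M$ under agreement outside $P_{i+1}$ in $M_i$. Such a class determines the class outside $P_i$ in $M_{i-1}$. An equivalence acts as a scalar on the connected matroid $H$, so our two representations belong to one class of the latter kind and to two of the former. Thus $n_i>n_{i-1}$, and $n_c>c$.

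Finally, contract a maximal subset of $P_{c+1}$ that is independent modulo $E(H)$. The result has at least $n_c$ inequivalent representations, contrary to Lemma~\ref{strip}.
\end{proof}

\section{Counting representations}

This section proves Theorem~\ref{count}. The {\em nullity} of a set $S$ is $|S|-r(S)$. A connected matroid of nullity $\nu$ has at most $q^\nu$ series classes if it is representable, so it has boundedly many inequivalent representations.

We use two classical facts. First, inequivalent representations are inequivalent on some $U_{2,4}$-minor: their standard matrices are inequivalent on an induced cycle of the fundamental graph, and this cycle displays a whirl. The second is Tutte's path theorem~\cite{tutte}. If $\alpha$ is a linear map on the dependencies of a connected represented matroid, then any two circuits on which $\alpha$ is nonzero are joined by a sequence of such circuits, in which consecutive members have a connected union of nullity two.

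\begin{lemma}\label{ear}
Let $M$ and $M|S$ be connected, with $S\ne\emptyset$. Any two inequivalent representations of $M$ are inequivalent on some connected set $S'\supseteq S$ whose nullity exceeds that of $S$ by at most three.
\end{lemma}

\begin{proof}
Assume that they are equal on $S$. If they are inequivalent on $M/S$, then they are inequivalent on a connected restriction $K$ of $M/S$ of nullity two. If $S\cup K$ is not connected, Tutte's Linking Theorem connects it at a cost of one in nullity.

Otherwise, scale them to be equal on $M/S$ as well. Each dependency of $M/S$ sums to a vector of $\sn S$. This defines linear maps $\alpha$ and $\alpha'$ that vanish on the same circuits. They are not proportional on some component of $M/S$, since the representations are inequivalent. By the path theorem, they are not proportional on some connected set $K$ of nullity at most two in $M/S$. Take $S'=S\cup K$.
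\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Assume that $f$ is increasing. Put $j_{c+1}=0$ and, for $i=c,\dots,1$, define
\begin{align*}
m_i&=c\,f(j_{i+1})\,q^{5j_{i+1}^2}+1, & t_i&=2g(j_{i+1}+1)+2,\\
u_i&=q^{3m_i^2+1}+t_i, & r_i&=3m_i^2+2u_i3^{u_i},
\end{align*}
and $j_i=j_{i+1}+m_i(r_i+\cdots+r_c)$. Take a grid minor $G$ that induces the tangle and is large in terms of $j_1$. Suppose that $|\cC|$ is large in terms of $G$.

We construct connected sets $S_0,\dots,S_c$, of nullity bounded independently of $|\cC|$, such that each $M|S_i$ has $G$ as a minor. We also construct sets $\cA_i\subseteq\cC$ of size $m_i$, and sets $X_i\subseteq U_i\subseteq S_i$ with $|U_i|\le u_i$, such that $U_i$ contains at least $t_i$ edges of $G$. They will satisfy the following conditions.
\begin{itemize}
\item[(i)] The members of $\cA_i$ are equivalent on $S_{i-1}$.
\item[(ii)] $S_i-S_{i-1}$ lies in a small set of order at most $r_i$ in $M|S_i$.
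\item[(iii)] For $k\le i$, the matroid $M|S_i$ has a connected minor on $X_k$ on which the members of $\cA_k$ are pairwise inequivalent.
\item[(iv)] For $k\le i$, we have $U_k\subseteq S_i$, and $\kappa(T,T')$ is the same in $M|S_i$ as in $M$ for all disjoint $T,T'\subseteq U_k$.
\end{itemize}
Condition (ii) is additive over successive steps. That is, if $S'-S$ lies in a set $P$ of order $a$ in $M|S'$, and $S''-S'$ lies in a set $P'$ of order $a'$ in $M|S''$, then $(P\cup P')\cap S''$ contains $S''-S$ and has order at most $a+a'$ in $M|S''$.

Let $S_0$ be a minimal set for which $M|S_0$ has $G$ as a minor. Given $S_{i-1}$, the pigeonhole principle supplies $\cA_i$. Repeated use of Lemma~\ref{ear} extends $S_{i-1}$ to a connected set $S$ on which the members of $\cA_i$ are pairwise inequivalent. The nullity increases by at most $3m_i^2$, which bounds the order of $S-S_{i-1}$. Apply the same lemma inside $M|S$, starting from a circuit, and contract series elements. This gives the minor on $X_i$, with $|X_i|\le q^{3m_i^2+1}$. Add $t_i$ edges of $G$ to form $U_i$.

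Now treat the pairs $(T,T')$ in $U_i$ one at a time. Let $k=\kappa_M(T,T')$, and choose a minimal $\tilde S\supseteq S$ in which this value is attained. Call a set {\em tight} if it contains $T$, avoids $T'$, and has order $k$. Tight sets are closed under union and intersection. For each $x\in\tilde S-S$ there is a set $Z$ such that $Z$ and $Z+x$ are distinct tight sets. So $\tilde S-S$ lies in the union of the small tight sets and the small complements of tight sets. This union has order at most $2k$.

It remains to restore the bound on nullity. Contract series elements of $M|S$ that lie outside $E(G)\cup U_1\cup\cdots\cup U_i$, obtaining a minor $N$ of bounded size that retains $G$ and all the minors and connectivities secured so far. Choose a minimal minor $N'$ of $M|\tilde S$ in which $\kappa(T,T')=k$, and from which some operation produces the same representations of $N$ for all members of $\cA_1\cup\cdots\cup\cA_i$.

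Performing that operation on any one element $x$ lowers $\kappa(T,T')$. So there are distinct tight sets $Z$ and $Z+x$, and hence $x$ is a single step in every maximal chain of tight sets. If $N'$ were large, such a chain would have a long run avoiding $E(N)$. Tutte's Linking Theorem and Lemma~\ref{pump} would then contradict minimality. Thus $N'$ has bounded size. Replace $S$ by a minimal subset of $\tilde S$ whose restriction contracts to $N'$. This set is connected and has bounded nullity. After all pairs have been treated, we have $S_i$.

Let $M_1=M|S_c$, with the tangle induced by $G$. By (i), (ii), and Lemma~\ref{guts}, at least $m_i/c$ members of $\cA_i$ agree outside a small set of order at most $m_i(r_i+\cdots+r_c)$. Put $P_{c+1}=\emptyset$, and let $P_i$ be a closed set of order at most $j_i$ containing that set and $P_{i+1}$.

Reduce the blocks of each set $P_i-P_{i+1}$. By (iv) and the $3$-connectivity of $M$, each block contains at most one element of any $X_k$. So the resulting matroid $M_2$ retains a copy of each minor in (iii), with the same representations up to equivalence. The sets $P_i$ remain closed.

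Suppose that our $m_i/c$ or more representations all agree outside $P=P_{i+1}$ in $M_2$, and put $j=j_{i+1}$. By (iv), $M$ has a set $P'$ of order at most $j$ with $P'\cap U_i=P\cap U_i$. It omits more than $g(j)$ edges of $G$, so it is small. The representations form at most $f(j)$ classes on $P'$. Apply Lemma~\ref{glue} to $P'$ in $M$, to the complement of $P$ in $M_2$, and then to the minor on $X_i$. We find at most $f(j)q^{5j^2}<m_i/c$ equivalence classes on that minor, contrary to (iii).

So some two of them disagree outside $P_{i+1}$. Hence $M_2$ has a flag of length $c$, contrary to Theorem~\ref{flags}.
\end{proof}

\section{Excluded minors}

This section proves Theorem~\ref{main}. Suppose that $\bF$ has infinitely many excluded minors, and that $w\ge2$ bounds the branch-width in Conjecture~\ref{relax}. The bound is used only in the next lemma.

\begin{lemma}\label{pair}
Let $M_1\ne M_2$ be representable matroids on the same ground set. If each element can be deleted from both, or contracted in both, so as to make them equal, then both have branch-width at most $w+1$.
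\end{lemma}

\begin{proof}
Suppose that $r(M_1)<r(M_2)$. An element whose contraction makes them equal is a loop of $M_1$ only, and one whose deletion does so is a coloop of $M_2$ only. These two kinds cannot both occur. So both matroids have rank at most one, or both have corank at most one.

Now suppose that the ranks are equal. A set that is a basis of just one of the matroids contains each element of the deletion kind and avoids each element of the contraction kind. So there is exactly one such set $H$, say a basis of $M_2$. Remove the loops and coloops of $M_2$ from both matroids. A circuit $C\subseteq H$ of $M_1$ lies in no other basis of $M_2$. So it spans $E-H$ in $M_2$, and any element of $H-C$ would be a coloop. Thus $H$ is a circuit of $M_1$ and, by duality, a hyperplane. The bound $w$ applies.
\end{proof}

By Theorem~\ref{bw}, there is a sequence of excluded minors whose branch-widths tend to infinity. To avoid a hierarchy of constants, we let $M$ be a nonprincipal ultraproduct of this sequence. All subsets, minors, and representations below are internal, and {\em finite} means standard finite. The earlier results transfer to this setting.

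The matroid $M$ is $3$-connected and non-representable, its proper minors are representable, and it has a tangle of infinite order. From now on, {\em small} sets are the members of this tangle that have finite order. A finite union of small sets is small, and the tangle passes to any minor obtained by an operation on a small set.

A {\em system} is a finite list $W_1,\dots,W_k$ of disjoint nonempty small sets, with operations on them that are displayed by a common basis, satisfying the following condition. For each set $J$ of indices, the minor $M_J$ obtained by performing the operations on $W_J=\bigcup_{i\in J}W_i$ is $3$-connected. The empty list is a system.

Adding a set $W$ to a system is {\em clean} for a small set $K$ if $W\cap K=\emptyset$ and, in each $M_J$, its operation is faithful to $K-W_J$ and keeps the closed subsets of $K-W_J$ closed.

\begin{lemma}\label{system}
Given a system, a small set $K$, and a basis $B_1$ of $M$, we can add a set whose operation is displayed by $B_1$ and is clean for $K$.
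\end{lemma}

\begin{proof}
Let $R$ be the union of the system, and enlarge $K$ to contain $R$. The operations on $R$ are displayed by some basis that differs from $B_1$ in only finitely many elements outside $K$. This is because $B_1-K$ is spanning in $M/K$ and independent in $M\del K$, and the ranks of these matroids differ by $\lambda(K)$. Fix such a basis, and enlarge $K$ to contain those elements.

Among the small supersets of $K$, choose $K'$ to minimize $\rho(K',E-K')-\rho(K'-R,E-K')$. By \eqref{sub}, the difference $\rho(X,Y)-\rho(X-R,Y)$ equals this minimum whenever $K'\subseteq X\subseteq E-Y$ and $E-Y$ is small. Another application of \eqref{sub} shows that, for each $J$ and these $X$ and $Y$,
\begin{equation}\label{const}
\rho(X-W_J,Y)-\rho(X-R,Y)\ \text{ depends only on $J$.}
\end{equation}
Let $M_0=M[E-R]$. Enlarging $K'$ preserves \eqref{const}, so we may assume that $I=K'-R$ is closed in $M_0$. Then $E(M_0)$ is solid.

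We first find a proper solid subset. Choose a finite set $Y_0$ outside $K'$ with $\rho(I,Y_0)=\lambda_{M_0}(I)$. Choose $e$ outside a closed set that contains each small superset of $I$ that meets $Y_0$ and has order at most $\lambda_{M_0}(I)+1$. Such a closed set exists, since for each $y\in Y_0$ these supersets containing $y$ have a union of the same order.

Remove $e$ from $M_0$ as displayed, and let $I'$ be the largest small superset of $I$ of the same order. Then $I'$ avoids $Y_0$. Removing $I'-I$ therefore leaves $I$ closed and of unchanged order. Now reduce the blocks outside $I$. The resulting set is solid and inherits the tangle.

Extend it to a maximal proper solid set $S$. By Lemma~\ref{split}, the set $W=E(M_0)-S$ has order at most two in $M_0$, so it is small. Its operation is displayed by $B_1$.

Remove $W$ from some $M_J$. By \eqref{const}, the set $K'-W_J$ keeps its order and remains closed. So its subsets keep their orders, and its closed subsets remain closed by submodularity. A small set of order at most one either lies inside $K'-W_J$ or avoids it. In the first case its order is as in $M_J$. In the second its order is at least that in $M_0[S]$. Hence the new minor is $3$-connected.
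\end{proof}

The next lemma gives a bound that is independent of the number of sets removed.

\begin{lemma}\label{uniform}
There are a system, a closed set $K$ containing its members, a finite number $n$, and a notion of {\em normal} representation with the following property. Extend the system in any way that is clean for $K$, and let $J$ be a nonempty set of new indices. Then $M_J$ has a normal representation, and it has at most $n$ up to equivalence. Normal representations restrict to normal representations when $J$ is enlarged.
\end{lemma}

\begin{proof}
A flag contained in a small set remains a flag under a clean addition. Indeed, the complement of a closed set $P_i$ is connected. So an equivalence witnessing agreement outside $P_{i+1}$ in the minor is a scalar outside $P_i$, and lifts to the original matroid.

By Theorem~\ref{flags}, we can choose a system, a nonempty set $D_1$ of indices, and a flag in $M_{D_1}$ of greatest possible length. Let $K_1$ be its largest set, taking $K_1=\emptyset$ if the length is zero. Next, among extensions that are clean for $K_1$, choose one with a nonempty set $D_2$ of new indices and a flag in $M_{D_2}$ of greatest possible length. Define $K_2$ likewise. Let $K$ be a closed set of $M$ containing $K_1$, $K_2$, and the sets chosen so far.

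Fix $J$ as in the statement and $b\in\{1,2\}$. By maximality, representations of $N=M_{D_b\cup J}$ that agree outside some small set agree outside $K_b$. We claim that the number of classes outside $K_b$ is bounded in terms of $a=\lambda_N(K_b)$, which does not depend on $J$.

Take representations that pairwise disagree outside $K_b$. By Lemma~\ref{paste}, after losing a bounded factor we may assume that they agree on $K_b$. Let $P\supseteq K_b$ be small, and consider those having a given type at $P$. Paste their insides onto one fixed representation of the complement. The results agree outside $P$, and hence outside $K_b$, and they also agree on $K_b$. By Lemma~\ref{glue} they form at most $q^{a^2}$ equivalence classes.

So the number of classes on $P$ is bounded in terms of $\lambda(P)$ and $a$. Any small set can be enlarged to contain $K_b$ at a cost of at most $a$ in order. Theorem~\ref{count} now proves the claim.

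Consider a standard matrix for a representation of $M_J$, with respect to a basis displaying the whole system, and put $Q=E-K-W_J$. The class outside $K$ is determined by three things: the submatrix on $Q$, the span of the columns of $K$ restricted to $Q$, and the span of the rows of $K$ restricted to $Q$. By the claim and Lemma~\ref{glue}, the corresponding data for $M_{D_b\cup J}$ have boundedly many possibilities up to scaling. The submatrix on $Q$ is connected, since $K$ is closed, so it fixes the scaling. As $W_{D_1}$ and $W_{D_2}$ are disjoint, each span for $M_J$ is the sum of those for $b=1$ and $b=2$. Thus $M_J$ has boundedly many classes outside $K$, independently of $J$.

Finally, choose one inside for $K$ of each type, with types defined in $M$. Call a representation normal if it has one of these insides. Lemmas~\ref{glue} and~\ref{paste} give the required properties.
\end{proof}

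Fix this system, $K$, and $n$. All further additions will be clean for $K$, and all indices will be new.

We use the following observation about standard matrices with respect to a basis displaying the system. Suppose that two such matrices become equivalent after removing $W_{J_a}$, for each of three disjoint sets $J_1,J_2,J_3$. Then they are equivalent. Indeed, the three scalings can be made consistent because every $M_J$ is connected, and each matrix entry survives at least one of the three removals.

An {\em approximation} is a represented matroid on $E$ with three associated indices $i$, such that the operation on $W_i$ is displayed in it and turns it into a normal representation of $M_{\{i\}}$. An approximation differs from $M$ as a matroid, since $M$ is not representable. A small set has finite order in an approximation, because its cut in a standard matrix splits into boundedly many blocks, each contained in the corresponding cut of some $M_{\{i\}}$.

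\begin{lemma}\label{approx}
Given a basis $B_1$ and a finite set $X$, the system can be extended so that there is an approximation whose three sets are newly added, avoid $X$, and have operations displayed by $B_1$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{system}, with $K\cup X$, to add a large finite number of sets. For each, choose a normal representation $A_i$ of $M_{\{i\}}$. In each set $J$ of $n+1$ of these indices, two of the $A_i$ are equivalent on $M_J$. By Ramsey's Theorem, we may assume that those two always occupy the same positions in $J$.

Any two suitably spaced indices $i$ and $i'$ occupy these positions in three such sets that are otherwise disjoint. By the observation, $A_i$ and $A_{i'}$ are equivalent on $M_{\{i,i'\}}$. Choose three suitably spaced indices. By connectivity, their matrices can be scaled to be equal wherever they overlap. Their union is the required approximation.
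\end{proof}

\begin{lemma}\label{witness}
Given finitely many approximations, there is an operation displayed in $M$ that leaves a nonempty finite set $X$, and after which each approximation differs from $M$ as a matroid.
\end{lemma}

\begin{proof}
We use induction, starting with any one-element set $X$. Suppose that $X$ works for all the approximations except $A$. Choose an operation displayed in $M$, leaving a smallest possible set $E'\supseteq X$, such that
\begin{itemize}
\item[(a)] it extends to a displayed operation $\omega_1$ that leaves $X$, after which each of the other approximations differs from $M$; and
\item[(b)] it turns $M$ and $A$ into different matroids $M'$ and $A'$.
\end{itemize}
It suffices to prove that $E'$ is finite. Suppose not.

By minimality, applying $\omega_1$ to any one element of $E'-X$ makes $M'$ and $A'$ equal. If two different matroids become equal both on deleting and on contracting an element, then that element is a loop of one and a coloop of the other. That difference would survive the removal of any other element. So we can remove all elements of $X$ while keeping $M'$ and $A'$ different. The resulting minor of $M$ is proper, and hence representable. By Lemma~\ref{pair}, $M'$ has finite branch-width. Continuing to remove elements while keeping the matroids different, we find an operation $\omega_2$ that leaves a single element $x$ on which they differ.

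We choose a union $R$ of sets of the system that includes at least two of the three sets of each approximation, and for which $E'-R$ is infinite. Take the union of the whole system if possible, and otherwise omit one set that has infinite intersection with $E'$.

Let $\tilde M$ be obtained from $M$ by performing our chosen operation only on the elements outside $R$. Let $N$ be obtained from $\tilde M$ by performing the system's operations on $R$. Since $R$ has finite order, $N$ has finite branch-width. The removal of a small set from $M$ leaves infinite branch-width, so $\tilde M$ is a proper minor of $M$. Fix a representation of $\tilde M$, and take the corresponding minors of the approximations. In each of these represented matroids $V$, the set $R$ has finite order, and the system's operations on $R$ produce a representation of $N$.

A branch-decomposition of $N$ supplies arbitrarily long chains of sets of bounded order. Let $a$ be the least bound for which there are such chains. If the ends of every long subchain could be separated by a set of order less than $a$, those sets would form a long chain. So there are arbitrarily long chains $Z_1\subsetneq\cdots\subsetneq Z_L$ of sets of order $a$ with $\kappa_N(Z_1,E(N)-Z_L)=a$. We may assume that $Z_L-Z_1$ avoids $X+x$. Let $\omega$ be an operation on $Z_L-Z_1$ given by Tutte's Linking Theorem in $N$.

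For $s<s'$, the part of $\omega$ on $Z_{s'}-Z_s$ is faithful to $E(N)-Z_{s'}$ in $N$. It is also faithful to that set in each $V$: its contracted elements are independent modulo that set in the minor $N$, and hence in $V$, and the dual statement holds for its deleted elements. Consequently $\lambda_V(R\cup Z_s)$ is non-increasing in $s$. Pass to a long subchain on which it is constant for each $V$.

Lemma~\ref{pump} now applies to the sets $R\cup Z_s$, simultaneously for $\omega_1$ and $X$ and for $\omega_2$ and $x$. It gives a nonempty subset of $E'-X$ on which we may perform $\omega$ while retaining (a) and (b). This contradicts the choice of $E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct approximations $A_1,A_2,\dots,A_{n^3+1}$. Given the earlier ones, take the operation and the set $X$ from Lemma~\ref{witness}, and a basis displaying that operation. Let $A_k$ be the approximation supplied by Lemma~\ref{approx}. The operation turns $A_k$ into the same matroid on $X$ as it does $M$, whereas it turns each earlier approximation into a different one. So the approximations are pairwise different as matroids.

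For $a\in\{1,2,3\}$, let $J_a$ consist of the $a$-th index of each approximation. Every approximation induces a normal representation of $M_{J_a}$. By Lemma~\ref{uniform}, some two approximations are equivalent on all three of these minors. By the observation preceding Lemma~\ref{approx}, they are equivalent. This contradiction completes the proof.
\end{proof}

\end{document}
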